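# Shadows of caps: short proofs of Plakhov's theorems on ridge points and Newton's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov proved that, at a ridge point of a convex body in $\mathbb R^3$, every limit of the normalized area measures of small caps is supported on the arc of normals and has both ends of the arc in its support. He deduced that a solution of Newton's least resistance problem has slope 1 almost everywhere along the rim of its flat top, provided the top has nonempty interior. We give short proofs of both theorems. The key observation is that, in a suitable direction, the base of a cap and a small homothetic copy of the base cast disjoint shadows. The argument needs no case distinction and works in every dimension. We also give short proofs of the other two theorems of Plakhov's paper.

## 1. Statements and previous work

Let $C\subset\mathbb R^d$, $d\ge2$, be a convex body (compact, convex, with nonempty interior) with $0\in\partial C$. Let
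$$N=\{n: r\cdot n\le0\text{ for all }r\in C\}$$
be its normal cone at $0$. Fix a unit vector $e\in N$ and call $-r\cdot e$ the *depth* of the point $r$. Define the cap, its base and its surface by
$$C_t=C\cap\{\text{depth}\le t\},\qquad B_t=C\cap\{\text{depth}=t\},\qquad S_t=\partial C\cap\{\text{depth}\le t\}.$$
For a set, $|\cdot|$ denotes $(d-1)$-dimensional area. For $t>0$ less than the maximal depth in $C$, define a measure on the unit sphere by
$$\nu_t(A)=\frac{|\{r\in S_t: n(r)\in A\}|}{|B_t|},$$
where $n(r)$ is the outer unit normal, which is unique almost everywhere. A *partial limit* is a weak limit of $\nu_{t_i}$ along a sequence $t_i\to0$. We write $\operatorname{pos}X$ for the set of nonnegative linear combinations of elements of $X$, and $s_+=\max(s,0)$.

By the *ridge case* we mean that $d=3$, the tangent cone at $0$ is a wedge
$$W=\{r: r\cdot e_1\le0,\ r\cdot e_2\le0\}$$
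with unit vectors $e_1\ne\pm e_2$, and $e=\lambda_1e_1+\lambda_2e_2$ with $\lambda_1,\lambda_2>0$. Then $N=\operatorname{pos}\{e_1,e_2\}$, and the unit vectors of $N$ form an arc $\Gamma$ with ends $e_1,e_2$.

The two main results are the following.

**Theorem A.** *Let $e$ lie in the relative interior of $N$. Then partial limits exist, and every partial limit $\nu$ satisfies $\operatorname{pos}(\operatorname{spt}\nu)=N$. In particular, in the ridge case,*
$$\{e_1,e_2\}\subset\operatorname{spt}\nu\subset\Gamma .$$

**Theorem B.** *Let $\Omega\subset\mathbb R^2$ be a convex body and $M>0$. Let $u$ minimize*
$$F(u)=\iint_\Omega\frac{dx\,dy}{1+|\nabla u|^2}$$
*among concave functions $\Omega\to[0,M]$, and suppose that $L=\{u=M\}$ has nonempty interior. Let $p\in\partial L$ be a point where $L$ has a unique supporting line; this excludes at most countably many points. Then $|\nabla u(q)|\to1$ as $q\to p$ through the differentiability points of $u$ outside $L$.*

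Two companion results concern the ridge case.

**Theorem C.** *If $B_0$ is a nondegenerate segment, then $\nu_t\to\lambda_1\delta_{e_1}+\lambda_2\delta_{e_2}$ weakly.*

**Theorem D.** *Given $e_1,e_2,e$ and a closed set $K$ with $\{e_1,e_2\}\subset K\subset\Gamma$, there is a convex body with tangent cone $W$ at $0$ for which $\nu_t$ converges weakly to a measure with support $K$.*

### Previous work

The ridge case of Theorem A and Theorems B, C, D are due to Plakhov. They are Theorems 2, 4, 1, 3 of [P1], respectively. Theorem B confirms a conjecture of Buttazzo, Ferone and Kawohl [BFK] when $L$ has nonempty interior.

The proof of the ridge theorem in [P1] has two cases. If $B_0$ is a segment, it decomposes the cap by prisms. If $B_0$ is a point, it bounds the mass by an oblique projection, and then estimates the faces of an auxiliary body cut out by five planes. The deduction of Theorem B uses the solution of the planar Newton problem, transferred to measures by Alexandrov's existence theorem.

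The journal article [P2] contains the ridge theorem and Theorem B; according to [P3], the proofs of the ridge results are briefly outlined there. The paper [P3] treats regular and conical points in all dimensions and postpones ridge points. The paper [P4] obtains further restrictions on ridge points of minimizers, quoting the ridge theorem. I know of no other proofs.

### What is new

- Theorem A is proved from three textbook identities and two homotheties. One shadow inequality (Lemma 2), with an explicit constant independent of $t$, replaces the case distinction and the asymptotic face estimates.
- The same proof extends the ridge theorem to every dimension and every normal cone.
- Theorem B follows by completing a square, without the planar problem.
- Theorem C follows from one more shadow, and Theorem D from an explicit formula. Alexandrov's theorem is not used.

I retain from [P1] the barycenter identity (1) below, the idea of testing optimality by cutting off a cap, and the parabolic scaling in Theorem D. Beyond textbook facts, the only result used without proof is the lower gradient bound of [BFK] stated in Section 3. It enters only Theorem B, exactly as it does in [P1].

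## 2. Proof of Theorem A

For a unit vector $v$, let $P$ be the orthogonal projection onto $v^\perp$. We call $PX$ the *shadow* of $X$. Every convex body $Q$ satisfies
$$\int_{\partial Q}n\,dA=0,\qquad \int_{\partial Q}r\cdot n\,dA=d\operatorname{vol}Q,\qquad \int_{\partial Q}(n\cdot v)_+\,dA=|PQ|.$$
The first two identities follow from the divergence theorem, and the third is Cauchy's projection formula; see [S].

Let $h(n)=\max_{r\in C}r\cdot n$ be the support function of $C$. It is continuous and nonnegative, and it vanishes exactly on $N$. Apply the identities to $Q=C_t$, whose boundary is $S_t\cup B_t$. On $S_t$ we have $r\cdot n=h(n)$. On $B_t$ the normal is $-e$, and $|PB_t|=|v\cdot e|\,|B_t|$. Hence
$$\int n\,d\nu_t=e,\tag{1}$$
$$\int h\,d\nu_t=\frac{d\operatorname{vol}C_t}{|B_t|}-t,\tag{2}$$
$$\int(n\cdot v)_+\,d\nu_t=\frac{|PC_t|-|PB_t|}{|B_t|}\qquad\text{if }v\cdot e\le0.\tag{3}$$

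Fix a ball in $C$ with center $a$ and radius $\rho>0$. Let $H>0$ be the depth of $a$, and assume $t\le H/2$.

**Lemma 1.** *The measures $\nu_t$ have bounded mass, so partial limits exist. Every partial limit is supported in $N$ and satisfies (1).*

*Proof.* For $0\le s\le t$, the homothety with center $a$ and ratio $(H-t)/(H-s)\in[\frac12,1]$ maps $B_s$ into $B_t$. Thus $|B_s|\le2^{d-1}|B_t|$, and so $\operatorname{vol}C_t\le2^{d-1}t|B_t|$. By (2),
$$0\le\int h\,d\nu_t\le d\,2^{d-1}t.$$
On the unit sphere, $h(n)\ge a\cdot n+\rho$. Integrating this and using (1), we see that $\nu_t$ has mass at most $(H+d\,2^{d-1}t)/\rho$. A partial limit $\nu$ inherits (1) and satisfies $\int h\,d\nu=0$, so it is supported in $N$. ∎

**Lemma 2 (disjoint shadows).** *Suppose that $m\in N$ and $e-m\in N$, and let $v$ be a unit vector with $v\cdot e<0<v\cdot m$. Choose $\theta\in(0,1)$ with $\theta<(1-\theta)\,v\cdot m$. Then, for every $t$,*
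$$\int(n\cdot v)_+\,d\nu_t\ \ge\ \theta^{d-1}|v\cdot e|.$$

*Proof.* Since $0\in C$, the cap $C_t$ contains $\theta B_t$ as well as $B_t$. We claim that these two sets have disjoint shadows.

Let $r\in B_t$. Since $e-m\in N$, we have $r\cdot m\ge r\cdot e=-t$. The line $\theta r+sv$ reaches depth $t$ only at $s=(1-\theta)t/|v\cdot e|\ge(1-\theta)t$. At that point,
$$(\theta r+sv)\cdot m\ \ge\ -\theta t+(1-\theta)t\,v\cdot m\ >\ 0.$$
Since $m\in N$, the point lies outside $C$. So the line misses $B_t$, which proves the claim.

It follows that $|PC_t|-|PB_t|\ge|P(\theta B_t)|=\theta^{d-1}|v\cdot e|\,|B_t|$. Now apply (3). ∎

*Proof of Theorem A.* Let $\nu$ be a partial limit and $\Sigma=\operatorname{spt}\nu$. By Lemma 1, $\emptyset\ne\Sigma\subset N$. Suppose there is a vector $m\in N\setminus\operatorname{pos}\Sigma$. Since $e$ is in the relative interior of $N$, we may shorten $m$ so that $e-m\in N$.

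The compact set $\operatorname{conv}\Sigma$ does not contain $0$, because $a\cdot n\le-\rho$ on $\Sigma$. It is therefore disjoint from the closed ray spanned by $m$. Strict separation gives a vector $v$ with $v\cdot n<0$ on $\Sigma$ and $v\cdot m\ge0$. Adding a small positive multiple of $m$ and normalizing, we may assume that $v\cdot m>0$ and $|v|=1$.

By (1), $v\cdot e=\int v\cdot n\,d\nu<0$. Lemma 2 now gives $\int(n\cdot v)_+\,d\nu>0$, although the integrand vanishes on $\Sigma$. This contradiction proves that $\operatorname{pos}\Sigma=N$.

In the ridge case, $e_1$ and $e_2$ span extreme rays of $N$, so both belong to $\Sigma$. ∎

## 3. Proof of Theorem B

We use the following result.

> **[BFK, Theorem 2.3].** A minimizer $u$ of $F$ satisfies $|\nabla u|\notin(0,1)$ almost everywhere.

The gradient of a concave function is continuous on the full-measure set where it exists, and it vanishes only at maximum points. Hence $|\nabla u|\ge1$ at every differentiability point outside $L$. It remains to prove that $\limsup_{q\to p}|\nabla u(q)|\le1$.

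Choose coordinates so that $p=0$ and $L\subset\{x\le0\}$. Let $C$ be the closure of
$$\{(x,y,z):(x,y)\in\Omega,\ -M\le z\le u(x,y)-M\}.$$
This convex body lies in $\{z\le0\}$ and contains $\overline L\times\{0\}$ and $(0,0,-M)$. Since $L$ has a unique supporting line at $0$, every $n\in N$ has $n_x\ge0$, $n_y=0$ and $n_z\ge0$. Also $(0,0,1)\in N$. So the unit vectors of $N$ form an arc
$$\Gamma=\{(\sin\varphi,0,\cos\varphi):0\le\varphi\le\gamma\},\qquad 0\le\gamma\le\pi/2.$$

Suppose that $\gamma>\pi/4$. Then we are in the ridge case, with $e=(1,0,1)/\sqrt2$. Cutting off $C_t$ replaces $u$ by
$$u_t=\min\{u,\ M-x-\sqrt2\,t\}.$$
Since $\Omega\times\{-M\}\subset C$, we have $x\le M\cot\gamma<M$ on $\Omega$. Thus $u_t$ is nonnegative, and hence admissible, for small $t$.

As in [BG], write $F(u)=\int_{\partial C}(n_z)_+^3\,dA$. Indeed, on the graph $n_z^2=1/(1+|\nabla u|^2)$ and $dx\,dy=n_z\,dA$, while the bottom and any vertical walls contribute nothing. The same formula applies to the cut body, in whose boundary $B_t$ replaces $S_t$. By minimality,
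$$0\ \ge\ \frac{F(u)-F(u_t)}{|B_t|}=\int(n_z)_+^3\,d\nu_t-e_z^3 .$$

Pass to a partial limit $\nu$. By (1), $e_z^3=e_z-\frac12e_x=\int(n_z-\frac12n_x)\,d\nu$. Since $n_z\ge0$ and $n_x^2+n_z^2=1$ on $\Gamma$, we obtain
$$0\ \ge\ \int\Big(n_z^3-n_z+\tfrac12n_x\Big)\,d\nu=\frac12\int n_x\,(n_x-n_z)^2\,d\nu .$$
The last integrand is continuous and nonnegative on $\Gamma$. It is positive at the end $\varphi=\gamma$, which lies in $\operatorname{spt}\nu$ by Theorem A. This is a contradiction, so $\gamma\le\pi/4$.

In particular, $C$ has no vertical supporting plane at $0$. Hence $p\in\operatorname{int}\Omega$, so $u$ is continuous at $p$ and $u(p)=M$. As $q\to p$, every cluster point of the unit normals to $C$ at $(q,u(q)-M)$ lies in $N$. It therefore makes an angle at most $\pi/4$ with $(0,0,1)$. Thus $\limsup_{q\to p}|\nabla u(q)|\le1$. ∎

The square above expresses the classical fact that $1-s/2$ is tangent to $1/(1+s^2)$ at $s=1$, which also underlies the planar solution in [BK].

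## 4. The two companion theorems

Theorems A and B do not depend on this section. Put $E=\operatorname{span}\{e_1,e_2\}$, and let $j\perp E$ be a unit vector along the edge of $W$.

### Proof of Theorem C

The segment $B_0$ lies on the edge of $W$; let $\ell>0$ be its length. Take the unit vector $v\in E$ with $v\cdot e=0$ and
$$\sigma:=\lambda_1\,v\cdot e_1=-\lambda_2\,v\cdot e_2>0.$$

On $B_t$ we have $-t\le\lambda_1\,r\cdot e_1\le0$, so $B_t$ lies in a strip of width $t/\sigma$ parallel to $j$. The compact sets $C_t$ decrease to $B_0$, so their extent along $j$ tends to $\ell$. Hence
$$|B_t|\le(\ell+o(1))\,t/\sigma .$$

On the other hand, $C$ contains the triangle with base $B_0$ and apex $a$. So $PC_t$ contains a trapezoid of height $t$ with parallel sides $\ell$ and $(1-t/H)\ell$. Also $|PB_t|=0$. By (3), every partial limit satisfies $\int(n\cdot v)_+\,d\nu\ge\sigma$.

Write $n\in\Gamma$ as $n=\alpha\lambda_1e_1+\beta\lambda_2e_2$ with $\alpha,\beta\ge0$. Then $(n\cdot v)_+=\sigma(\alpha-\min\{\alpha,\beta\})$, and $\int\alpha\,d\nu=1$ by (1). Hence $\int\min\{\alpha,\beta\}\,d\nu\le0$, so $\nu$ is supported on $\{e_1,e_2\}$. By (1) its weights are $\lambda_1,\lambda_2$. The masses of $\nu_t$ are bounded and all partial limits coincide, so $\nu_t$ converges. ∎

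### Proof of Theorem D

Write $r=w+yj$ with $w\in E$. Choose $c\in E$ with $c\cdot m<-1$ for all $m\in\Gamma$, for instance a large negative multiple of $e_1+e_2$. Define
$$g_m(r)=m\cdot w+(-c\cdot m-1)\,y^2,$$
$$C=\{r:\ g_m(r)\le0\text{ for all }m\in K,\ \ \text{depth}(r)\le2\}.$$

**The body.** Each $g_m$ is convex, so $C$ is closed and convex. Since $e_1,e_2\in K$, we have $C\subset W$. Thus $w$ ranges in a triangle, and the constraint $g_{e_1}\le0$ then bounds $y$. If $r\in\operatorname{int}W$, then $sr\in C$ for small $s>0$. So $C$ is a convex body with tangent cone $W$ at $0$.

**The limit.** Write normals as $n=n'+n_yj$ with $n'\in E$. For $0<t\le1$, the linear map $w+yj\mapsto tw+\sqrt t\,yj$ multiplies the depth and every $g_m$ by $t$. It therefore maps $S_1$ onto $S_t$ and $B_1$ onto $B_t$. Its cofactor matrix sends the vector area element $n\,dA$ to $t^{3/2}(n'+\sqrt t\,n_yj)\,dA$. In particular, $|B_t|=t^{3/2}|B_1|$.

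Let $f$ be continuous on the sphere, and extend it to be positively homogeneous of degree one. Then
$$\int f\,d\nu_t=\int f(n'+\sqrt t\,n_yj)\,d\nu_1\ \longrightarrow\ \int f(n')\,d\nu_1 .$$
So $\nu_t$ converges to the image $\nu$ of the measure $|n'|\,\nu_1$ under $n\mapsto n'/|n'|$.

**The support.** At each point of $S_1$, some $g_m$ with $m\in K$ vanishes. Its gradient lies in $m+\mathbb Rj$ and is an outer normal there. Where the unit normal is unique, this gives $n'\ne0$ and $n'/|n'|=m$. Hence $\operatorname{spt}\nu\subset K$.

Conversely, let $m\in K$ and take $r=y^2(c+m)+yj$ with $y\ne0$ small. Then $g_k(r)=y^2(k\cdot m-1)$ for all $k\in K$. So $r$ is a boundary point of depth less than 1, and $g_m$ is the only constraint vanishing there. By compactness of $K$, at boundary points sufficiently close to $r$, every vanishing constraint has its index in any prescribed neighborhood of $m$. These points form a set of positive area, so that neighborhood has positive $\nu$-measure. Thus $m\in\operatorname{spt}\nu$. ∎
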